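\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\uR}{\underline{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{On the energy of a path and the convergence of the Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a compact K\"ahler manifold with constant scalar curvature and no nonzero holomorphic vector field. W. He proved that the Calabi flow converges from every initial metric in the K\"ahler class, provided the Ricci curvature of the flows remains bounded. We give a short proof. We flow a path from the constant scalar curvature metric to the initial metric and show, by linear estimates, that its energy satisfies $E'\leq -c\min(E,1)$.
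\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected K\"ahler manifold $(M,\omega_0)$ of complex dimension $n$, and write
\[
\cH=\{\phi\in C^\infty(M):\ \omega_\phi=\omega_0+\ddb\phi>0\}.
\]
Let $R_\phi$ be the scalar curvature of $\omega_\phi$. Its mean value $\uR$ is independent of $\phi$. To find metrics of constant scalar curvature (cscK metrics), Calabi \cite{Calabi} proposed the flow
\begin{equation}\label{flow}
\p_t\phi=R_\phi-\uR .
\end{equation}

X.X. Chen conjectured that solutions of \eqref{flow} never become singular; a counterexample on $\mathbb{CP}^{10}$ has recently been announced \cite{OpenAI}. When the solutions do exist for all time and the class contains a cscK metric, Donaldson \cite{Donaldson} predicted convergence. W. He \cite{He} confirmed this under the following hypothesis.

\medskip
{\bf Assumption}: for every initial potential in $\cH$, the solution of \eqref{flow} is defined on $[0,\infty)$, and its Ricci curvature has a bound in terms of the initial data which is independent of time.

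\begin{thm}[He]\label{T-1}
Suppose that $\omega_0$ is cscK, that $M$ has no nonzero holomorphic vector field, and that the Assumption holds. Then every solution of \eqref{flow} converges smoothly to a cscK metric.
\end{thm}

The bound envisaged in \cite{He} has the form $C(\omega_0,\omega_\phi,|\phi|_{C^4})$, and the proof there uses one constant for all the initial potentials on a segment $s\phi_1$, $0\leq s\leq 1$. Theorem \ref{T-1} is thus a consequence of the next statement, which we prove in Sections \ref{S-2} and \ref{S-3}.

\begin{thm}\label{T-2}
Suppose that $\omega_0$ is cscK and that $M$ has no nonzero holomorphic vector field. Let $\phi_1\in\cH$, and suppose that the flows starting at $s\phi_1$, $0\leq s\leq1$, exist for all time. If $|R|\leq A$ along these flows, then the metrics of the flow starting at $\phi_1$ converge to $\omega_0$, exponentially fast in every $C^k$ norm.
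\end{thm}

One could also read the Assumption as allowing an arbitrary dependence of the bound on the initial potential. So that no case is left out, Section \ref{S-4} proves Theorem \ref{T-1} under this weaker reading too.

He's proof is a continuity method. It rests on Chen's results on weak geodesics and the $K$-energy \cite{Chen00, Chen09}, on the uniqueness of cscK metrics \cite{CT}, and on the stability and compactness theorems of Chen-He \cite{CH}. Three later papers prove stronger theorems. Li-Wang-Zheng \cite[Theorem 1.4]{LWZ} treat paths of flows with bounded scalar curvature, by a continuity method and a theory of regularity scales. Chen-Darvas-He \cite{CDH} treat a single flow with bounded Ricci curvature, by pluripotential theory. Li-Zhang-Zheng \cite{LZZ} treat a single flow with scalar curvature bounded in $L^p$, $p>n$, by extending the estimates of Chen-Cheng \cite{ChenCheng}. Our contribution is the proof, not the statements.

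The proof of Theorem \ref{T-2} uses none of these results. It needs an integration by parts due to Calabi-Chen \cite{CC} and standard linear elliptic and parabolic theory. We flow the whole segment, one end of which stays at $\omega_0$. No part of the path gains energy, and the part inside a small ball around $\omega_0$ loses energy at a proportional rate. As long as the path reaches the boundary of the ball, that part carries a definite amount of energy. So this can last only for a finite time, and afterwards the energy decays exponentially.

\begin{rmk}
The idea of using the curvature bound to gain regularity on the boundary of a small ball comes from \cite{He}. There the boundary is crossed in the time direction; we cross it along the path, at a fixed time. In finite dimensions it is a known principle that a nonexpanding flow which contracts strictly near a fixed point converges globally, first linearly and then exponentially; see \cite{CDGRB}.
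\end{rmk}

\section{The energy of a path along the Calabi flow}\label{S-2}

This section computes how fast a path loses energy. From now on $\omega_0$ is cscK and $M$ has no nonzero holomorphic vector field. We write $g_{i\bar j}$ for the metric of $\omega_\phi$, and
\[
\Delta_\phi=g^{i\bar j}\p_i\p_{\bar j},\qquad \cD\psi=\bar\p\big(g^{i\bar j}\psi_{\bar j}\,\p_i\big).
\]
Pointwise norms under an integral against $\omega_\phi^n$ refer to $\omega_\phi$. Norms of function spaces refer to $\omega_0$.

\begin{prop}[Calabi-Chen]\label{P-id}
Let $\phi(s,t)$ be a smooth family of solutions of \eqref{flow} and let $\psi=\p_s\phi$. Then
\[
\frac{d}{dt}\int_M\psi\,\omega_\phi^n=0,\qquad
\frac{d}{dt}\int_M\psi^2\,\omega_\phi^n=-2\int_M|\cD\psi|^2\,\omega_\phi^n .
\]
\end{prop}

\begin{proof}
We repeat the computation of \cite[Section 3]{CC}. We have $\p_t\omega_\phi^n=(\Delta_\phi R)\,\omega_\phi^n$, and the usual formula for the variation of scalar curvature gives
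\[
\p_t\psi=\p_sR=-\cD^*\cD\psi+g^{i\bar j}R_i\psi_{\bar j}.
\]
Hence, for $p=1,2$,
\[
\frac{d}{dt}\int_M\psi^p\omega_\phi^n=-p\int_M\psi^{p-1}\cD^*\cD\psi\,\omega_\phi^n
+\int_M\big(g^{i\bar j}R_i(\psi^p)_{\bar j}+\psi^p\Delta_\phi R\big)\omega_\phi^n .
\]
The last integrand is a divergence, and $\cD1=0$.
\end{proof}

\begin{prop}\label{P-gap}
For each $\Lambda\geq1$ there is $\lambda>0$ with the following property. If $\Lambda^{-1}\omega_0\leq\omega_\phi\leq\Lambda\omega_0$ and $\int_M\psi\,\omega_\phi^n=0$, then
\[
\int_M|\cD\psi|^2\omega_\phi^n\geq\lambda\int_M\psi^2\omega_\phi^n .
\]
\end{prop}

\begin{proof}
The elliptic operator $\bar\p^*\bar\p$ on sections of $T^{1,0}M$ has no kernel, so $\|X\|_{L^2}\leq C\|\bar\p X\|_{L^2}$. We also have the Poincar\'e inequality $\inf_{c\in\mathbb R}\|\psi-c\|_{L^2}\leq C\|d\psi\|_{L^2}$. As $\bar\p$ and $d$ do not depend on the metric, both inequalities hold for $\omega_\phi$, with constants depending only on $\Lambda$ and $\omega_0$. Combine them, taking $X=g^{i\bar j}\psi_{\bar j}\p_i$.
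\end{proof}

Now suppose that the flows starting at $s\phi_1$, $0\leq s\leq1$, exist for all time. Adding a constant to the initial potential adds the same constant to the solution. So we may work with the solutions $\phi(s,t)$ with initial values
\[
\phi(s,0)=s\phi_1+c(s),\qquad c(0)=0,\qquad c'(s)=-\frac{\int_M\phi_1\,\omega_{s\phi_1}^n}{\int_M\omega_0^n}.
\]
Since $\omega_0$ is cscK, $\phi(0,t)=0$ for all $t$.

As for any strictly parabolic equation, the solutions are unique and depend smoothly on $s$. Indeed, the map $\phi\mapsto(\p_t\phi-R_\phi+\uR,\ \phi|_{t=0})$ is smooth between parabolic H\"older spaces of any high order on $M\times[0,T]$. Its derivative is a linear parabolic Cauchy problem, hence invertible \cite{Sol}, and the inverse function theorem applies. No uniformity in $T$ is needed here.

Put $\psi=\p_s\phi$. By the choice of $c(s)$ and Proposition \ref{P-id}, we have $\int_M\psi\,\omega_\phi^n=0$ for all $s$ and $t$. The energy of the path at time $t$ is
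\[
E(t)=\int_0^1\!\!\int_M\psi^2\,\omega_\phi^n\,ds .
\]
Integrating Proposition \ref{P-id} in $s$ and using Proposition \ref{P-gap} with $\Lambda=2$, we obtain the following.

\begin{cor}\label{C-E}
The energy $E$ is nonincreasing. If, at time $t$, we have $\frac12\omega_0\leq\omega_{\phi(s,t)}\leq2\omega_0$ for all $s\in[0,\sigma]$, then
\[
E'(t)\leq-2\lambda\int_0^\sigma\!\!\int_M\psi^2\,\omega_\phi^n\,ds,
\]
where $\lambda>0$ depends only on $(M,\omega_0)$.
\end{cor}

\section{The convergence of the flow}\label{S-3}

Two standard regularity statements precede the proof of Theorem \ref{T-2}. Versions of both appear in \cite[Sections 3 and 4]{CH}; we derive them from the linear theory. Fix $\epsilon>0$ so small that $\frac12\omega_0\leq\omega_\phi\leq2\omega_0$ for every $\phi$ in the ball
\[
B=\{\phi\in C^\infty(M):\ \|\phi\|_{C^3}\leq\epsilon\}.
\]

\begin{prop}\label{P-ell}
Given $A$, there are $C,\delta>0$ such that every $\phi\in B$ with $|R_\phi|\leq A$ satisfies $\|\phi\|_{C^{3,1/2}}\leq C$. If moreover $\|\phi\|_{C^3}=\epsilon$, then $\|\phi\|_{L^2}\geq\delta$.
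\end{prop}

\begin{proof}
For $\phi\in B$ the operator $\Delta_\phi$ is uniformly elliptic, with coefficients bounded in $C^1$. The function $F=\log(\omega_\phi^n/\omega_0^n)$ is bounded, and so is
\[
\Delta_\phi F=\tr_{\omega_\phi}\Ric(\omega_0)-R_\phi .
\]
The $L^p$ estimate \cite[Theorem 9.11]{GT} bounds $F$ in $W^{2,4n}\subset C^{1,1/2}$. If $D$ is a real coordinate derivative in a holomorphic chart, differentiating the definition of $F$ gives
\[
\Delta_\phi(D\phi)=DF+(g_0^{i\bar j}-g^{i\bar j})\,D(g_0)_{i\bar j}.
\]
The right side is bounded in $C^{1/2}$, so the Schauder estimate \cite[Theorem 6.2]{GT} bounds $\phi$ in $C^{3,1/2}$.

If there were no $\delta$, some sequence of such potentials with $C^3$ norm $\epsilon$ would tend to $0$ in $L^2$. By Arzel\`a-Ascoli a subsequence would tend to $0$ in $C^3$, which is absurd.
\end{proof}

\begin{prop}\label{P-par}
Let $\phi(t)$ solve \eqref{flow} on $[T,\infty)$, with $\omega_\phi\geq C^{-1}\omega_0$, $\|\phi\|_{C^{3,1/2}}\leq C$ and $|R_\phi|\leq C$. Then each norm $\|\phi(t)\|_{C^k}$ is bounded on $[T+1,\infty)$.
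\end{prop}

\begin{proof}
In a chart, \eqref{flow} has the form
\[
\p_t\phi+g^{i\bar j}g^{k\bar l}\p_i\p_{\bar j}\p_k\p_{\bar l}\phi=Q(z,D^2\phi,D^3\phi)
\]
with $Q$ smooth. Since $\p_t\phi$ is bounded, interpolation between $C^0$ and $C^{3,1/2}$ gives $\|\phi(t)-\phi(t')\|_{C^3}\leq C'|t-t'|^{1/7}$. So the coefficients and the right side are uniformly H\"older continuous, with exponent $1/2$ in space and $1/8$ in time. The interior Schauder estimate for linear parabolic equations \cite{Sol}, on time intervals of length one, bounds $\phi$ in the parabolic H\"older space of order $4+\frac12$. The coefficients and the right side then have one more derivative, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2}]
We keep the notation of Section \ref{S-2}. Fix $t$. Since $\phi(0,t)=0$, there is a largest $\sigma=\sigma(t)\in[0,1]$ such that $\phi(s,t)\in B$ for all $s\leq\sigma$. Denote the energy of this part of the path by
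\[
E_B(t)=\int_0^{\sigma}\!\!\int_M\psi^2\,\omega_\phi^n\,ds .
\]
Corollary \ref{C-E} says that $E'\leq-2\lambda E_B$. Since $\phi(\sigma,t)=\int_0^\sigma\psi\,ds$, and $\omega_0^n\leq2^n\omega_\phi^n$ on $B$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\|\phi(\sigma,t)\|_{L^2}^2\leq2^nE_B(t).
\end{equation}

If $\sigma=1$, then $E_B(t)=E(t)$. If $\sigma<1$, then $\|\phi(\sigma,t)\|_{C^3}=\epsilon$, so Proposition \ref{P-ell} and \eqref{CS} give $E_B(t)\geq\eta$, where $\eta=2^{-n}\delta^2$ is independent of $t$. In both cases
\begin{equation}\label{ODE}
E'(t)\leq-2\lambda\min(E(t),\eta).
\end{equation}

Put $T=E(0)/(2\lambda\eta)$. By \eqref{ODE}, $E(t)<\eta$ for $t\geq T$. For these times we therefore have $\sigma(t)=1$ and $E'\leq-2\lambda E$. In view of \eqref{CS}, this means that
\[
\phi(1,t)\in B,\qquad \|\phi(1,t)\|_{L^2}\leq\delta e^{-\lambda(t-T)}\qquad(t\geq T).
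\]
By Propositions \ref{P-ell} and \ref{P-par}, $\phi(1,t)$ is bounded in every $C^k$. The interpolation inequality
\begin{equation}\label{interp}
\|f\|_{W^{k,2}}^2\leq C_k\|f\|_{L^2}\|f\|_{W^{2k,2}}
\end{equation}
and the Sobolev embedding show that $\phi(1,t)\to0$ exponentially fast in every $C^k$.
\end{proof}

\begin{rmk}
Uniqueness of the cscK metric was not used. It follows from the argument under He's hypothesis, since a cscK potential $\phi_1$ is a stationary solution.
\end{rmk}

\section{Ricci bounds with no uniformity in the initial metric}\label{S-4}

This section is needed only for the weaker reading of the Assumption. Under that reading, Theorem \ref{T-1} follows from the next statement.

\begin{thm}\label{T-3}
Let $(M,\omega_0)$ be as in Theorem \ref{T-2}, and suppose that the flows starting at $s\phi_1$, $0\leq s\leq1$, exist for all time. If the Ricci curvature is bounded along the one flow starting at $\phi_1$, then this flow converges to a cscK metric, exponentially fast in every $C^k$ norm.
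\end{thm}

We use two further published facts, neither of which concerns the flow. The first is due to Darvas \cite[Theorem 3]{Darvas}: if $\phi$ is joined to $0$ by a smooth path in $\cH$ of energy $E$, then
\begin{equation}\label{Dar}
\int_M|\phi|\,(\omega_0^n+\omega_\phi^n)\leq C\sqrt E .
\end{equation}
The second is due to Chen-He \cite[Theorem 5.1]{CH}: bounds on $\|\phi\|_{C^0}$ and on the Ricci curvature of $\omega_\phi$ imply
\begin{equation}\label{CHe}
C^{-1}\omega_0\leq\omega_\phi\leq C\omega_0,\qquad\|\phi\|_{C^{3,1/2}}\leq C .
\end{equation}

The link between them is the following estimate of Chen-Darvas-He \cite{CDH}. Their proof uses the compactness of potentials of bounded entropy, the vanishing of Lelong numbers in finite energy classes, the uniform Skoda theorem and Ko\l odziej's estimate. We replace these by the maximum principle and one explicit test function. The idea of starting from a second order estimate which is exponential in the oscillation goes back to Weinkove and Tosatti-Weinkove, who continue with Moser iteration; see \cite[Section 9]{TW}.

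\begin{prop}\label{P-C0}
If $\phi\in\cH$ satisfies $-A\omega_\phi\leq\Ric(\omega_\phi)\leq A\omega_\phi$ and $\int_M|\phi|(\omega_0^n+\omega_\phi^n)\leq A$, then $\|\phi\|_{C^0}\leq C(M,\omega_0,A)$.
\end{prop}

\begin{proof}
All constants depend only on $M$, $\omega_0$ and $A$. By Green's formula, a function $f$ with $\Delta_0f\geq-C$ exceeds its mean with respect to $\omega_0^n$ by at most a constant. In particular $|\sup\phi|\leq C$. We may therefore assume that $\sup\phi=0$ and $\int_M|\phi|\,\omega_\phi^n\leq C$. We must bound $m=1-\inf\phi\geq1$.

We first obtain a rough gradient estimate. Put $u=\tr_{\omega_\phi}\omega_0$. The lower Ricci bound gives the Chern-Lu inequality $\Delta_\phi\log u\geq-A-Ku$, with $K\geq0$ depending only on $\omega_0$; see \cite[Proposition 7.2]{Rub}. As $\Delta_\phi\phi=n-u$,
\[
\Delta_\phi\big(\log u-(K+1)\phi\big)\geq u-C .
\]
The maximum principle yields $u\leq e^{Cm}$, so $\omega_\phi\geq e^{-Cm}\omega_0$. Next, $F=\log(\omega_\phi^n/\omega_0^n)$ satisfies $\ddb F=\Ric(\omega_0)-\Ric(\omega_\phi)$, so the upper Ricci bound gives $\Delta_0(F+A\phi)\geq-C$. The mean of $F+A\phi$ is nonpositive by Jensen's inequality. Hence $F\leq C-A\phi\leq Cm$. The eigenvalues of $\omega_\phi$ relative to $\omega_0$ are thus at least $e^{-Cm}$ and have product at most $e^{Cm}$. Enlarging $C$, we get $|\Delta_0\phi|\leq e^{Cm}$, and then $|d\phi|_{\omega_0}\leq e^{Cm}$ by Green's formula.

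Take a holomorphic coordinate ball $\{|z|<1\}$, centered at a minimum point of $\phi$, on which $\omega_0$ is uniformly equivalent to the Euclidean metric. For a large constant $C_1$ we have
\[
\phi\leq2-m\quad\text{on }\{|z|\leq r\},\qquad r=e^{-C_1m}\leq\tfrac14 .
\]
Fix a cutoff function $0\leq\chi\leq1$, equal to $1$ on $\{|z|\leq\frac14\}$ and supported in $\{|z|<\frac12\}$, and set
\[
w=a\chi\log(|z|^2+r^2).
\]
The logarithm is plurisubharmonic, and on $\{\frac14\leq|z|\leq\frac12\}$ it is bounded in $C^2$ independently of $r$. So we can fix $0<a\leq1/(4C_1)$, independent of $m$, such that $w\in\cH$. Then $-m/2\leq w\leq0$. Moreover, the substitution $z=r\zeta$ gives
\[
\int_{|z|\leq r}\omega_w^n\geq a^n\int_{|\zeta|\leq1}\big(\ddb\log(|\zeta|^2+1)\big)^n=c>0,
\]
with $c$ independent of $m$.

Let $v=w-\phi$ and $v_+=\max(v,0)$. As in the usual proof of the comparison principle, integration by parts gives
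\[
\int_Mv_+(\omega_\phi^n-\omega_w^n)=\sum_{j=0}^{n-1}\int_{\{v>0\}}\sqrt{-1}\,\p v\wedge\bar\p v\wedge\omega_\phi^j\wedge\omega_w^{n-1-j}\geq0 .
\]
We have $v\geq m/2-2$ on $\{|z|\leq r\}$, and $v_+\leq|\phi|$ everywhere. Therefore
\[
c\Big(\frac m2-2\Big)\leq\int_Mv_+\,\omega_w^n\leq\int_Mv_+\,\omega_\phi^n\leq\int_M|\phi|\,\omega_\phi^n\leq C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-3}]
Write $\phi(t)=\phi(1,t)$. By Corollary \ref{C-E}, $E(t)\leq E(0)$. So \eqref{Dar} and Proposition \ref{P-C0} bound $\phi(t)$ in $C^0$, and \eqref{CHe} holds uniformly in $t$. By Proposition \ref{P-par}, $\phi(t)$ is bounded in every $C^k$, and hence so is $\p_t\phi$.

Apply Propositions \ref{P-id} and \ref{P-gap} to the family $\phi(t+s)$, whose variation is $\p_t\phi=R_\phi-\uR$. They show that the Calabi energy $\cC=\int_M(\p_t\phi)^2\omega_\phi^n$ satisfies $\cC'\leq-2\lambda\,\cC$ for some $\lambda>0$. By \eqref{interp}, $\p_t\phi$ decays exponentially in every $C^k$. Thus $\phi(t)$ converges exponentially in every $C^k$. The limit lies in $\cH$ by \eqref{CHe}, and its scalar curvature is $\uR$.
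\end{proof}

\begin{rmk}
Theorem \ref{T-1} asks only for a cscK limit. To identify the limit in Theorem \ref{T-3} with $\omega_0$, one can appeal, as \cite{He} does, to the uniqueness theorem \cite{CT, BB}.
\end{rmk}

\end{document}
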